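\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\reg}{\mathrm{reg}}

\title{Contiguity of compositions of random functions:\\ one sample reveals only the length and the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each letter of an alphabet act on $[n]$ by an independent uniform random function, and let $\bfw$ be the composition prescribed by a fixed word $w$. Chapuy and Perarnau proved that two non-isomorphic binary words give laws whose total variation distance stays away from $0$, and that this distance tends to $1$ when the lengths or the exponents differ. They left open whether it always tends to $1$.

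We settle this question for every pair of words. If two words have the same length and the same exponent, then their laws are mutually contiguous, so the distance stays away from $1$. The proof cuts $\bfw$ into exchangeable pieces and shows that the numbers of large pieces are close in total variation to independent Poisson variables.
\end{abstract}

\section{The question and its answer}

\subsection{The problem}

Fix an alphabet $\mathcal A$ with $m\geq2$ letters, and let $\phi_c:[n]\to[n]$, for $c\in\mathcal A$, be independent uniform random functions. A non-empty word $w=w_1\dots w_k$ defines the random function
\[
\bfw=\phi_{w_k}\circ\dots\circ\phi_{w_1}.
\]
The word is fixed and $n$ tends to infinity. How much can an observer of $\bfw$ learn about $w$?

Two words are \emph{isomorphic} if they differ by a permutation of the letters, in which case they give the same law. A word is \emph{primitive} if it is not a power of a shorter word. Every word can be written uniquely as $u^d$ with $u$ primitive, and $d$ is its \emph{exponent}. The following was known.

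\begin{theorem}[Chapuy and Perarnau {\cite[Theorem 7, Corollaries 3 and 5]{CP}}]\label{thm:CP}
Let $w,w'$ be non-isomorphic words on $\{a,b\}$. Then $\liminf_n d_{TV}(\bfw,\bfw')>0$. If their lengths or their exponents differ, then $d_{TV}(\bfw,\bfw')\to1$.
\end{theorem}

The main question left open in \cite{CP} is whether $d_{TV}(\bfw,\bfw')\to1$ for the remaining pairs, that is, whether one sample tells the two words apart with high probability. It was undecided for each of these pairs, starting with those among $aab$, $aba$ and $abb$.

\subsection{Main results}

Two sequences of probability measures $P_n,P_n'$ are \emph{mutually contiguous} if, for every sequence of events $E_n$, we have $P_n(E_n)\to0$ if and only if $P'_n(E_n)\to0$.

\begin{theorem}[\bf Contiguity]\label{thm:main}
If $w$ and $w'$ have the same length and the same exponent, then the laws of $\bfw$ and $\bfw'$ are mutually contiguous. In particular, $\limsup_n d_{TV}(\bfw,\bfw')<1$.
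\end{theorem}

Together with Theorem~\ref{thm:CP}, this completes the solution of the main problem of \cite{CP}.

\begin{corollary}[\bf Classification]\label{cor:class}
Let $w,w'$ be non-isomorphic words on $\{a,b\}$. Then $d_{TV}(\bfw,\bfw')\to1$ if and only if their lengths or their exponents differ. In all other cases,
\[
0<\liminf_{n\to\infty} d_{TV}(\bfw,\bfw')\leq\limsup_{n\to\infty} d_{TV}(\bfw,\bfw')<1 .
\]
\end{corollary}

It also determines the order of the number of samples needed.

\begin{corollary}[\bf Number of samples]\label{cor:samples}
Let $w,w'$ be non-isomorphic words on $\{a,b\}$ with the same length and exponent. There are $0<c_1\leq c_2<1$ such that, for $n$ large and all $s\geq1$, the smallest sum of the two error probabilities of a test based on $s$ independent samples lies between $c_1^s$ and $c_2^s$.
\end{corollary}

Finally, the alphabet is arbitrary in Theorem~\ref{thm:main}, so $w'$ may be a power of a word with distinct letters. Repeated letters can thus be ignored when proving that a property holds with high probability.

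\begin{corollary}[\bf Transfer]\label{cor:transfer}
Let $w$ have length $\ell d$ and exponent $d$, and let $f_1,\dots,f_\ell$ be independent uniform functions on $[n]$. A property holds with high probability for $\bfw$ if and only if it does for $(f_\ell\circ\dots\circ f_1)^d$.
\end{corollary}

\subsection{Methods, earlier work, and comments}

The separation in Theorem~\ref{thm:CP} comes from the variance of one observable. An upper bound on the distance has to control all observables at once. We do this by marking the vertices of $\bfw$ that are reached through a bare path of the underlying automaton. Cutting $\bfw$ at these vertices produces small pieces, and given their shapes, the pieces are assembled uniformly at random. The word therefore matters only through the vector of the numbers of pieces of each shape.

The dimension of this vector grows with $n$, and most shapes that occur are rare. We show that the coordinates of large shapes are nearly independent Poisson variables, with means that do not depend on the word. The finitely many other coordinates can be shifted by $O(\sqrt n)$ without losing contiguity.

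Several ingredients come from earlier work. The approximation by Bienaym\'e--Galton--Watson trees and the role of the self-overlaps of $w$ are taken from \cite{CP}. Section~\ref{sec:shift} is a switching argument (see \cite{Wor}), used to prove smoothness in the manner of R\"ollin and Ross \cite{RR}. Poisson approximation through size-biasing is classical \cite{BHJ}, and combining it with a functional inequality for the Poisson law is an idea of Kontoyiannis, Harremo\"es and Johnson \cite{KHJ}. For contiguity of random graph models, see \cite{Jan}.

We do not determine whether $d_{TV}(\bfw,\bfw')$ converges in the second case of Corollary~\ref{cor:class}. The proof relies on vertices without preimages, so it does not address the analogous question for permutations discussed in \cite{CP}.

\subsection{Plan of the paper}

Section~\ref{sec:pieces} defines the pieces and proves their exchangeability. Section~\ref{sec:local} collects local approximations, and Section~\ref{sec:shift} treats shifts of the counts. Section~\ref{sec:overlap} bounds the weight of families of overlapping pieces. Section~\ref{sec:palm} uses this bound to show that planting a piece barely affects the other counts. Section~\ref{sec:end} concludes.

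\section{Cutting the function into exchangeable pieces}\label{sec:pieces}

Until the last subsection, $w$ is a primitive word of length $k\geq2$, with indices read modulo $k$, and $n$ is large. Constants may depend on $k$ and $m$. Since the rotations of $w$ are distinct,
\begin{equation}\label{eq:prim}
\text{two readings of $\dots www\dots$ from positions distinct mod $k$ agree on at most $k-1$ consecutive letters.}
\end{equation}

\subsection{Marks and pieces}

The \emph{automaton} $H$ is the digraph on $[n]$ with an edge labelled $c$ from $v$ to $\phi_c(v)$, for all $v$ and $c$. We also give each vertex an independent fair coin. In-degrees count edges of all labels.

A vertex $x$ is \emph{marked} if its coin shows heads and there is a walk $p_0\to\dots\to p_k=x$ labelled $w$ in which $p_1,\dots,p_k$ all have in-degree one. This walk is the \emph{certificate} of $x$, and $p_0$ is the only $\bfw$-preimage of $x$.

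In the graph of $\bfw$, delete the edge entering each marked vertex. The components that remain are the \emph{pieces}. A piece is either \emph{cyclic}, or a tree whose root is the preimage of a marked vertex, called its \emph{anchor}. Marked vertices are leaves of their own pieces. The \emph{type} of a piece is its isomorphism class as a digraph with marks.

Let $N_G$ be the number of pieces of type $G$. Let $G_\circ$ and $G_\bullet$ be the tree types reduced to one vertex, unmarked and marked respectively. There are as many tree pieces as marked vertices, and the total size is $n$. These two relations determine $N_{G_\circ}$ and $N_{G_\bullet}$ from the other counts. We therefore set
\[
N=(N_G)_{G\neq G_\circ,G_\bullet}.
\]
We write $e_G$ for the coordinate vectors, with $e_{G_\circ}=e_{G_\bullet}=0$, and $P$ for the law of $N$. For a measure $\mu$ on such vectors, $|\mu|$ is its mass and $\mu^\delta$ is its translate by $\delta$.

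\subsection{Frames and supports}

The \emph{lift} of $H$ is the digraph on $[n]\times\mathbb Z_k$ with edges $(v,i-1)\to(\phi_{w_i}(v),i)$. The second coordinate is the \emph{layer}. The \emph{fibre} of $y\in[n]$ is the union of the directed paths of length at most $k$ that end at $(y,0)$. Its vertices at distance less than $k$ from $(y,0)$ are \emph{inner}. Each lifted vertex is inner in exactly one fibre.

The \emph{frame} $\cT(g)$ of a piece $g$ is the union of the fibres of its vertices and of its anchor, if it has one. Its projection to $H$ is the \emph{support} of $g$, and $g$ \emph{meets} the vertices of its support. We use two simple facts.
\begin{itemize}
\item A lifted vertex lies in at most three frames: two as an inner vertex, and one more as the preimage of a marked vertex. So a vertex of $H$ meets at most $3k$ pieces.
\item In the absence of loops, the projection is injective on the edges at each lifted vertex. So if a support is a tree, then it is an isomorphic copy of the frame.
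\end{itemize}
The \emph{decoration} of a vertex in a subgraph $U$ of $H$ consists of its coin and of the set of labels of its in-edges that are not in $U$.

\begin{lemma}[\bf Locality]\label{lem:loc}
A piece is present, with the same frame, in every automaton that contains its support with the same decorations.

If two automata have the same coins and in-edges at all vertices outside a set $M$, then they have the same pieces not meeting $M$. Moreover, the set of lifted vertices that are inner in the frame of some piece meeting $M$ is the same for both.
\end{lemma}

\begin{proof}
A frame is found by following in-edges, and marks are decided by the coins and in-degrees seen along the way. This gives the first two claims. Let $\mathcal F$ be the common family of pieces not meeting $M$. An inner vertex of the fibre of $y$ is inner only in the frame of the piece containing $y$ and, if $y$ is marked, in that of the piece anchored at $y$. Whether all these pieces belong to $\mathcal F$ can be read from $\mathcal F$.
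\end{proof}

\subsection{Exchangeability}

\begin{proposition}[\bf The counts are sufficient]\label{prop:exch}
Given $N$, the function $\bfw$ is obtained by attaching the roots of the tree pieces to the marked vertices through a uniform bijection, and labelling the vertices uniformly. In particular, this conditional law does not depend on $w$.
\end{proposition}

\begin{proof}
Let $X$ be the set of marked vertices, and let $p(x)$ be the in-neighbour of $x\in X$. For a permutation $\varsigma$ of $X$, define $H^\varsigma$ by redirecting each edge $p(x)\to x$ to $\varsigma(x)$.

We first check that the marked set of $H^\varsigma$ is $X$. From a vertex $v$, walk backwards for $j$ steps, stopping early at a vertex whose in-degree is not one, and record the labels. For $j\leq k$ this record is the same in $H$ and $H^\varsigma$, by induction on $j$. Indeed, the labels entering $v$ are unchanged, and the vertices $p(x)$ all have the same record of length $k-1$ in $H$. Thus $H\mapsto H^\varsigma$ is a bijection of the automata with marked set $X$. If $\varsigma$ is uniform given $H$, then $H^\varsigma$ is again a uniform automaton.

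Now pass from the lift of $H$ to that of $H^\varsigma$ in two stages. First redirect the edges entering layer $0$. This attaches the piece anchored at $x$ to $\varsigma(x)$. It remains to permute, for each layer $i\neq0$ with $w_i=w_k$, the heads of the edges leaving the vertices $(p(x),i-1)$.

Going backwards from $(p(x),i-1)$, we follow the certificate of $x$ for as long as the letters agree. By \eqref{eq:prim}, the vertices leading to $(p(x),i-1)$ therefore form a path with $\ell_i\leq k-2$ edges, where $\ell_i$ does not depend on $x$. This path avoids layer $i$. It contains no vertex of $X\times\{0\}$, since those have incoming paths of length $k$, so the first stage did not alter it.

Transposing the heads of two such edges amounts to exchanging two disjoint isomorphic paths. The result is isomorphic to the previous graph, respecting layers and marks, and the set of vertices leading to any given vertex keeps its shape. We can thus perform the transpositions one at a time, and the second stage does not change the isomorphism class. Finally, the law of $\bfw$ is invariant under relabelling.
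\end{proof}

\section{Local approximations}\label{sec:local}

\subsection{The limit tree}

Let $\bbT$ be the local limit of $H$ seen from a vertex. In this random tree, each vertex has a fair coin, one out-edge of each label, and independent $\mathrm{Po}(1)$ numbers of in-edges of each label besides the edge through which it was discovered.

The fibres of the root and of its iterated $\bfw$-preimages are independent. Each is a $\mathrm{Po}(1)$ Bienaym\'e--Galton--Watson tree cut at generation $k$. Let $Z_k$ be the size of that generation. A vertex is marked with probability $\sigma=e^{-mk}/2$. It is unmarked and has $d$ preimages with probability
\[
\pi_d=\bbP(Z_k=d)-\sigma\mathbf 1_{d=1}>0 .
\]
Put $\pi(y)=\sigma$ if $y$ is marked, and $\pi(y)=\pi_d$ if $y$ is unmarked with $d$ preimages. The root anchors a piece of tree type $G$ with probability
\begin{equation}\label{eq:pG}
p_G=\mathrm{pl}(G)\,\sigma\prod_{y\in G}\pi(y),
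\end{equation}
where $\mathrm{pl}(G)$ is the number of plane representations of $G$. This does not depend on $w$.

The piece is a branching process of mean $1-\sigma<1$, and the size of a fibre has exponential moments of all orders. So pieces and frames have exponential tails, and $p_G\leq e^{-c|G|}$. There are at most $8^s$ plane marked trees with $s$ vertices. By H\"older's inequality on each size, we can fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
\sum_G p_G^{1-4\eta}<\infty .
\end{equation}
Sums involving $p_G$ always range over tree types.

\subsection{Zones}

Fix a set $\Lambda$ of letters occurring in $w$. The \emph{zone} $\cZ(v)$ is the union of the supports of the pieces that meet $v$ or one of the vertices $\phi_c(v)$, $c\in\Lambda$. It contains the edges from $v$ to these vertices. Its \emph{type} $\tau$ is its isomorphism class, pointed at $v$, with its decorations and frames. Let $q_\tau$ be the probability of $\tau$ in $\bbT$. A zone is \emph{good} if it is a tree with at most $\log^2n$ vertices and $q_\tau>0$.

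Put $L=\log^4n$. A piece is \emph{regular} if its support is a tree with at most $L$ vertices, and $N_G^\reg$ counts the regular pieces of type $G$. Given a constant $K$, a piece is \emph{big} if its frame has more than $K$ vertices, and a vertex is \emph{quiet} if it meets no big piece. Let $\rho$ be the probability that the root of $\bbT$ is quiet. Then $\rho\to1$ as $K\to\infty$.

We say that $\hat q$ is \emph{concentrated around} a constant $q$ if $\bbP(|\hat q-q|>t/\sqrt n)\leq Ce^{-ct^2}$ for all $t\geq0$. By McDiarmid's inequality \cite[Theorem 6.2]{BLM}, this holds if $\bbE\hat q=q+O(1/n)$ and changing one edge or coin changes $\hat q$ by $O(1/n)$.

\begin{lemma}[\bf Zones]\label{lem:zone}
\leavevmode
\begin{enumerate}
\item[(i)] The zone of a uniform vertex is good with probability $1-O(1/n)$. The zones of two independent uniform vertices, for any two sets $\Lambda$, intersect with probability $O(1/n)$.
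\item[(ii)] The following proportions of vertices are concentrated around their values in $\bbT$: those with a given coin and set of in-labels, those whose zone has a given tree type $\tau$, and those that are quiet. The constants may depend on $\tau$ and $K$.
\item[(iii)] The expected total size of the frames of irregular pieces is $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Explore the zone by exposing, at each step, one out-edge, or the coin and all the in-edges of one vertex.

In $\bbT$, the number $\xi$ of vertices seen has an exponential moment. Indeed, the forward path from a lifted vertex completes a certificate of a marked vertex in each period with probability $\sigma$, independently. The subtrees hanging from this path, stopped at marks, are subcritical. The zone involves boundedly many such explorations, and H\"older's inequality combines them.

When $t$ vertices have been seen, the next step in $H$ can be coupled with the step in $\bbT$ with failure probability $O(t/n)$. So the explorations coincide except with probability $O(\bbE\xi^2/n)$. The same applies to two starting points and two independent copies of $\bbT$. This proves (i) and gives the expectations in (ii).

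Changing an edge or a coin modifies the in-edges or the coin of at most two vertices $z$. A vertex $v$ whose zone has type $\tau$ keeps this type unless some such $z$ lies in $\cZ(v)$. In that case $v$ is linked to $z$ by at most two supports of size at most $|\tau|$, which leaves at most $(3k|\tau|)^2$ choices of $v$ for each $z$. Likewise, a quiet vertex stays quiet unless it shares with some $z$ a support of size at most $K$. The same bounds hold for the reverse change, and the first proportion is immediate. This gives (ii).

For (iii), take $\Lambda=\emptyset$. A vertex that meets an irregular piece does not have a good zone. By (i), the expected number of such vertices is $O(1)$, and each accounts for at most $3k$ vertices of frames.
\end{proof}

\section{Shifting the counts}\label{sec:shift}

For finite measures on a countable set, let $h^2(\mu,\nu)=\sum_x(\sqrt{\mu(x)}-\sqrt{\nu(x)})^2$. The Hellinger distance $h$ is a metric. It does not increase under maps, and it bounds $d_{TV}$ for probability measures. We often use the following consequences of the Cauchy--Schwarz inequality, where $Y,Y'\geq0$ are random variables:
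\[
h^2\Big(\sum_i\mu_i,\sum_i\nu_i\Big)\leq\sum_ih^2(\mu_i,\nu_i),\qquad
h^2\big(\bbE[Y;N\in\cdot\,],\bbE[Y';N\in\cdot\,]\big)\leq\bbE\big(\sqrt Y-\sqrt{Y'}\big)^2 .
\]

\begin{proposition}[\bf Shifts]\label{prop:shift}
Fix a finite set of tree types, and let $\delta=\delta_n$ be an integer vector supported on it.
\begin{enumerate}
\item[(i)] We have $h(P^\delta,P)=O(\|\delta\|_1/\sqrt n)$.
\item[(ii)] If $\|\delta\|_1=O(\sqrt n)$, then $P^\delta$ and $P$ are mutually contiguous.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{pattern} is a finite forest with labelled directed edges and coins. A \emph{copy} of it in $H$ is an embedding that respects labels and coins, and whose image is entered by no other edge of $H$.

For a tree type $G$, build a pattern $A(G)$ as follows.
\begin{itemize}
\item For each unmarked $y\in G$, add a new path labelled $w_2\dots w_k$ from a vertex $y^\flat$ to $y$. Join the children of $y$ to $y^\flat$ by edges labelled $w_1$. Also join two new vertices to $y^\flat$ by a letter other than $w_1$, so that $y^\flat$ is never one of the vertices $p_1,\dots,p_k$ of a certificate.
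\item For each marked $y\in G$, add a path labelled $w$ from a new vertex to $y$.
\item Add a path labelled $w$ from the root of $G$ to a new vertex, and set all coins to heads.
\end{itemize}
Every copy of $A(G)$ contains a piece of type $G$. Let $G_{\circ\circ}$ be the unmarked tree with two vertices. We use two moves.

\emph{Unmarking.} Turn the coin of a marked $y\in G$ to tails. The piece absorbs the piece of type $G_\circ$ anchored at $y$, and gets a new type $G^y$. The vector $N$ changes by $e_{G^y}-e_G$.

\emph{Moving a leaf.} Take $A(G)\sqcup A(G_\circ)$, an unmarked $y\in G$, and one more vertex $s$ joined to $y^\flat$ by an edge labelled $w_1$. Redirect this edge to the corresponding vertex of $A(G_\circ)$. Since $s$ has no in-edge, only $\bfw(s)$ changes, and no mark changes. So $N$ changes by $e_G-e_{G+y}+e_{G_{\circ\circ}}$, where $G+y$ is $G$ with a new leaf attached to $y$.

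The first move with $G=G_\bullet$ gives $e_{G_{\circ\circ}}$. Any tree type can be reduced to $G_\circ$ by unmarking its marked vertices and then deleting leaves. Hence each $e_G$ is an integer combination of the changes above, and $\delta$ is a sum of $O(\|\delta\|_1)$ such changes or their opposites, taken from a fixed finite list.

Consider one move, which turns a pattern $A$ into $A'$ and changes $N$ by $\delta_0$. Let $Y,Y'$ be the numbers of copies of $A,A'$, divided by their expectations. The move is a bijection between automata with a distinguished copy of $A$ and automata with a distinguished copy of $A'$. The two expectations are therefore equal, and
\begin{equation}\label{eq:switch}
\bbE[Y;N+\delta_0\in\cdot\,]=\bbE[Y';N\in\cdot\,].
\end{equation}
If the pattern has $j$ components, then the expected number of copies has order $n^j$, and a given vertex lies in $O(n^{j-1})$ copies. So $Y$ and $Y'$ are concentrated around $1$. Thus $h(P^{\delta_0},P)=O(n^{-1/2})$, and (i) follows by the triangle inequality.

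Fix $\ell\geq1$. Concentration gives $\bbE[|Y-1|;F]\leq Cn^{-1/2}(\ell\,\bbP(F)+e^{-\ell^2})$ for every event $F$, and similarly for $Y'$. By \eqref{eq:switch}, for every set $E$, the ratio of $P^{\delta_0}(E)+e^{-\ell^2}$ to $P(E)+e^{-\ell^2}$ is $1+O(\ell/\sqrt n)$. After $O(\sqrt n)$ moves we obtain
\[
P^\delta(E)\leq e^{C\ell}\big(P(E)+e^{-\ell^2}\big),
\]
and the same with $P$ and $P^\delta$ exchanged. Letting $n\to\infty$ and then $\ell\to\infty$ proves (ii).
\end{proof}

\section{Overlapping pieces}\label{sec:overlap}

Different pieces may use the same edges of $H$ in different layers, which correlates their types. We show that the correlation is weak even for very unlikely types. The reason is that the cost of a vertex with many $\bfw$-preimages is paid almost entirely by the first letter of $w$, and an edge can play the role of the first letter in only one layer.

\subsection{Fibres with many leaves}

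Let $0<\epsilon<1$, and put $\gamma=1-\epsilon/4$ and $\beta=\epsilon/(4k)$. For a plane tree $T$ of height at most $k$, with $n_v$ children at the vertex $v$, let
\[
\mathrm{wt}^*(T)=\prod_{v\text{ at depth }k-1}(n_v!)^{-\gamma}\prod_{v\text{ at depth}<k-1}(n_v!)^{-\beta}.
\]
Let $W_d$ be the sum of $e^{|T|}\mathrm{wt}^*(T)$ over such trees with $d$ vertices at depth $k$.

\begin{lemma}\label{lem:fibre}
There is $C_1=C_1(\epsilon)$ such that $W_d\leq C_1\pi_d^{1-\epsilon/2}$ for all $d$.
\end{lemma}

\begin{proof}
Write $\log_j$ and $\exp_j$ for the $j$-fold iterates. First,
\begin{equation}\label{eq:lower}
\log\bbP(Z_k=d)\geq-(1+o(1))\,d\log_kd\qquad(d\to\infty).
\end{equation}
For one generation this is Stirling's formula. For the induction step, give the root $\lceil d/\log d\rceil$ children, which has probability $e^{-O(d)}$. Then share the $d$ descendants evenly among them, about $\log d$ each.

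Next let $f_\alpha(z)=e\sum_jz^j/j!^\alpha$. We have
\[
f_\alpha(z)=e\sum_j2^{-j}\big((2z)^{j/\alpha}/j!\big)^\alpha\leq2e\exp\big(\alpha(2z)^{1/\alpha}\big).
\]
The series $\Phi(z)=\sum_dW_dz^d$ equals $f_\beta\circ\dots\circ f_\beta\circ f_\gamma(ez)$, with $k-1$ copies of $f_\beta$. Hence $\Phi(z)\leq\exp_k(Cz^{1/\gamma})$ for $z\geq1$. Choosing $z$ with $Cz^{1/\gamma}=\log_{k-1}d$ gives
\[
W_d\leq z^{-d}e^d=\exp\big(-\gamma d\log_kd+O(d)\big).
\]
Since $\gamma>1-\epsilon/2$, the lemma follows from \eqref{eq:lower}.
\end{proof}

\subsection{The weight of clusters}

A \emph{cluster} $U$ is a list of distinct pieces $g_1,\dots,g_J$ of some automaton, the union of whose supports is a tree. We retain this tree, its decorations and the $J$ frames, up to isomorphism. Let $r(U)$ be its number of vertices, and let $s(U)=\sum_i|\cT(g_i)|\geq r(U)$.

Let $q(U)$ be the product, over the vertices of $U$, of the probability that the root of $\bbT$ has the coin and the set of in-labels given by the decoration. Put
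\[
\omega(U)=\frac{q(U)}{(J-1)!\,\Aut(U)},
\]
where $\Aut(U)$ is the number of automorphisms. For $J=1$, the sum of $\omega(U)$ over the clusters of type $G$ is $p_G$.

\begin{proposition}[\bf Overlap bound]\label{prop:overlap}
There are $\theta>0$ and $C$ such that, for all $J$ and all tree types $G_1,\dots,G_J$,
\[
\sum_{U\text{ of types }(G_1,\dots,G_J)}\omega(U)\,e^{2\theta s(U)}\leq C^J\prod_{i=1}^Jp_{G_i}^{1-\eta}.
\]
\end{proposition}

\begin{proof}
We choose $\epsilon$ small, and then $\theta$ small in terms of $\epsilon$. We identify each frame $\cT_i=\cT(g_i)$ with its support.

\emph{Step 1: encoding.} The \emph{star} of an inner vertex of a frame is the set of its in-edges in that frame. It consists of all the edges entering the underlying vertex with one given label. Every edge of $U$ lies in a star. Automorphisms act freely on the ways of ordering all the stars. So we may sum over clusters with ordered stars, replacing $1/\Aut(U)$ by a factor $1/j!$ for each distinct star of size $j$. Each frame is then a plane tree.

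Choose a spanning tree of the intersection graph of the frames, rooted at $\cT_1$. For $i\geq2$, record a vertex of $\cT_i$ and the vertex of its parent frame with which it coincides. The plane frames and these records determine the undecorated ordered cluster. To see this, glue the frames as recorded, and repeatedly identify out-edges with the same tail and label, as well as stars with the same head and label, respecting their orders. The resulting connected graph maps onto the tree $U$ in a locally injective way, so it equals $U$.

With $s=s(U)$, the number of possible records is at most
\begin{equation}\label{eq:records}
s^{J-1}\prod_i|\cT_i|\leq(J-1)!\,\theta^{-2J}e^{2\theta s}.
\end{equation}

\emph{Step 2: locating the intersections.} Two frames intersect in a subtree. A directed path in this subtree has at most $k$ edges. If the two frames traverse it in different layers, this follows from \eqref{eq:prim}. Otherwise the path lies in the fibre of the marked vertex that separates the two pieces.

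Consequently, the fibres of $\cT_i$ having an inner vertex in $\cT_j$ are among those of one vertex $y$ and of its children. Here and below, the anchor is regarded as the parent of the root. Let $A_i$ be the set of these vertices $y$, as $j\neq i$ varies. Call a fibre of $\cT_i$ \emph{touched} if it belongs to a vertex of $A_i$ or to a child of one.

Root $U$ anywhere. If two subtrees intersect, then one contains the vertex of the other that is closest to the root. Since a vertex lies in at most $3k$ frames, there are at most $3kJ$ intersecting pairs. Thus
\begin{equation}\label{eq:A}
\sum_i|A_i|\leq6kJ .
\end{equation}

\emph{Step 3: sharing the weight.} Sum over the decorations. The inner vertices of an untouched fibre $T$ belong to no other frame. They contribute exactly the probability $\mathrm{wt}(T)$ that a plane fibre of $\bbT$ equals $T$ and has the required status, marked or not. The decorations of all other vertices contribute at most $1$.

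A star of size $j\geq2$ lies in no marked fibre, so it is used at most once in each layer. Only its use in layer $1$ is at depth $k-1$ of a fibre. As $\gamma+(k-1)\beta\leq1$, the factors $1/j!$ of the remaining stars are bounded by the product of $\mathrm{wt}^*(T)$ over the touched fibres. Each undecorated ordered cluster therefore has weight at most
\[
\frac1{(J-1)!}\prod_{i=1}^J\Big(\prod_{T\text{ untouched in }\cT_i}\mathrm{wt}(T)\prod_{T\text{ touched in }\cT_i}\mathrm{wt}^*(T)\Big).
\]

\emph{Step 4: summation.} By \eqref{eq:records}, it suffices to give each fibre $T$ an extra factor $e^{4\theta|T|}$. Fix a plane representation of $G_i$ and the set $A_i$, and sum over the fibre of each vertex $y$, including the anchor.

For $\theta$ small, H\"older's inequality bounds the sum for an untouched fibre by
\[
\pi(y)^{1-\epsilon}\big(\bbE e^{4\theta|T|/\epsilon}\big)^\epsilon\leq2^\epsilon\pi(y)^{1-\epsilon}.
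\]
For a touched fibre, Lemma~\ref{lem:fibre} gives $C_1\pi(y)^{1-\epsilon/2}$, where we increase $C_1\geq1$ to cover marked fibres. Since $\pi_d$ decays faster than any exponential, $C_1^{d+1}\pi_d^{\epsilon/2}$ is bounded in $d$. So each vertex of $A_i$ pays for its own constant and for those of its children. The total is at most $C_2^{|A_i|}\prod_y2^\epsilon\pi(y)^{1-\epsilon}$, for a constant $C_2$.

Choose $0<t<1$ with $1+tC_2\leq2^\epsilon$. By \eqref{eq:A}, we may insert the factor $t^{-6kJ}\prod_it^{|A_i|}\geq1$ and then sum freely over the sets $A_i$. Apart from $C^J$, the contribution of $G=G_i$ is at most
\[
\mathrm{pl}(G)\prod_y4^\epsilon\pi(y)^{1-\epsilon}\leq4\cdot32^{\epsilon|G|}\,p_G^{1-\epsilon},
\]
by \eqref{eq:pG} and $\mathrm{pl}(G)\leq8^{|G|}$. As $p_G\leq e^{-c|G|}$, this is at most $4p_G^{1-\eta}$ for $\epsilon$ small.
\end{proof}

\section{Planting a piece}\label{sec:palm}

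The constants $\eta$ and $\theta$ are now fixed. We take $K$ large enough that $\rho\geq\max(e^{-\theta/2},1/2)$, and we will increase it once more. Constants that depend on $K$ are written $C_K$.

\subsection{Planting a cluster}

Let $U$ be a cluster of types $G_1,\dots,G_J$ with $r\leq L$ vertices. Choose independent uniform vertices $v_s$, one for each vertex $s$ of $U$, and let $V$ be the set they form. When they are distinct, obtain $H^+$ from $H$ by redirecting $r-1$ edges so that $s\mapsto v_s$ embeds $U$. Let $z_e$ be the former head of the redirected edge $e$.

Given $H^+$ and $v=(v_s)$, the $z_e$ are independent and uniform. For $f\geq0$, summing over the embeddings $\iota$ of the undecorated tree $U$, we have
\begin{equation}\label{eq:plant}
\frac1n\,\bbE\sum_\iota f(H,\iota)=\bbE\big[f(H^+,v);\text{ the $v_s$ are distinct}\big].
\end{equation}

Let $\cZ_s$ be the zone of $v_s$ in $H$, where $\Lambda$ is the set of labels leaving $s$ in $U$. Let $M_s$ consist of $v_s$ and the former heads of its redirected edges, and put $M=\bigcup_sM_s$. We consider three events.
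\begin{itemize}
\item $\cC$: the $v_s$ are distinct and have in $H^+$ the decorations of $U$. Then $g_1,\dots,g_J$ are pieces of $H^+$.
\item $\cE$: the event $\cC$ holds, and no other big piece of $H^+$ meets $V$.
\item $\cB$: some $\cZ_s$ is not good, or two of these zones intersect.
\end{itemize}
Outside $\cB$, the $v_s$ are distinct and no $z_e$ lies in $V$. Lemma~\ref{lem:loc}, applied to $M$, then gives the following.
\begin{quote}
$(*)$ The supports of the pieces of $H^+$ meeting $M$ lie in the graph obtained from the zones by removing the old edges and adding those of $U$. They cover all the vertices of the zones. The frames of these pieces, and the vector $N(H^+)-N(H)$, are determined by $U$ and the types of the zones.
\end{quote}
Indeed, the lemma identifies the inner vertices of these frames, while the decorated zones give their in-edges, in-degrees equal to one, and coins. The graph in $(*)$ is a forest, because the zones are disjoint trees and each contains one vertex of $U$.

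\begin{lemma}[\bf Planting]\label{lem:plant}
Uniformly over the clusters with $r\leq L$:
\begin{enumerate}
\item[(i)] $\bbP(\cC)=q(U)(1+O(r^2/\sqrt n))$ and $\bbP(\cC\cap\cB)=O(q(U)r^2/n)$.
\item[(ii)] There is a number $0\leq\kappa_U\leq q(U)e^{\theta r}$ such that
\[
h^2\Big(\bbP\Big(\cE,\ N(H^+)-\sum_ie_{G_i}\in\cdot\Big),\ \kappa_UP\Big)\leq\frac{C_K\,q(U)e^{\theta r}}n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cC'$ be the event that each $v_s$ has in $H$ the coin and the set of in-labels given by its decoration. Outside $\cB$, it coincides with $\cC$.

Given $H$, the probability of $\cC'$ is a product of $r$ proportions from Lemma~\ref{lem:zone}(ii). Except with probability $O(e^{-c\sqrt n})$, these are all within $n^{-1/4}$ of their limits, and the product is then at most $2q(U)$. This exceptional probability is negligible, since $q(U)\geq c^L$. Thus $\bbP(\cC')=q(U)(1+O(r/\sqrt n))$.

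The event $\cB$ is a union of at most $r^2$ events, each involving one or two of the $v_s$. Condition on $H$, average over the other $v_s$ first, and apply Lemma~\ref{lem:zone}(i). This gives $\bbP(\cC'\cap\cB)=O(q(U)r^2/n)$. Finally, $\cC\setminus\cC'$ requires some $z_e\in V$, so it has probability at most $\bbP(\cC)r^2/n$. This proves (i), and also
\begin{equation}\label{eq:bad}
\bbP\big((\cC\cup\cC')\cap\cB\big)=O(q(U)r^2/n).
\end{equation}

(ii) Put $N^+=N(H^+)-\sum_ie_{G_i}$. Let $\cD$ be the event that all the $z_e$ are quiet in $H^+$, and let $\hat\rho$ be the proportion of quiet vertices in $H^+$. Then $\bbP(\cD\mid H^+,v)=\hat\rho^{\,r-1}$. Moreover, $\hat\rho$ is within $C_Kr/n$ of the proportion of quiet vertices in $H$. By concentration, the bound on $\bbP(\cC'\mid H)$ and \eqref{eq:bad},
\begin{align}
h^2\big(\bbP(\cE,N^+\in\cdot\,),\ \rho^{1-r}\bbP(\cE\cap\cD,N^+\in\cdot\,)\big)
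&\leq\bbE\big[(1-(\hat\rho/\rho)^{(r-1)/2})^2;\cC\big]\notag\\
&\leq Cr^2\rho^{-r}\,\bbE[(\hat\rho-\rho)^2;\cC]\leq C_Kq(U)r^4\rho^{-r}/n.\label{eq:dock}
\end{align}

On $(\cE\cap\cD)\setminus\cB$, the zones have bounded size. Indeed, by $(*)$, a vertex $z\in\cZ_s\setminus M_s$ lies in the support of a piece $g$ of $H^+$ that meets $M$. Since $z\notin V$, this piece is none of the $g_i$, so it is not big. A path in its support from $z$ to $M$, stopped when it first reaches $M$, uses no edge of $U$ and hence stays in $\cZ_s$. So $g$ meets $M_s$, and
\[
|\cZ_s|\leq K':=(m+1)(3kK+1).
\]

By $(*)$, there is therefore a set $\mathcal I$ of tuples $\tau=(\tau_s)$ of zone types with the following properties. Each $\tau_s$ has at most $K'$ vertices, and $q_{\tau_s}>0$. Outside $\cB$, the event $\cE\cap\cD$ holds if and only if the tuple of types belongs to $\mathcal I$. In that case $N^+=N(H)+\delta_\tau$, where $\delta_\tau$ is supported on tree types of size at most $K'$ and $\|\delta_\tau\|_1=O(r)$. Each tuple in $\mathcal I$ implies $\cC'$, so $\sum_{\tau\in\mathcal I}\prod_sq_{\tau_s}\leq q(U)$.

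Let $\hat q_{\tau_s}$ be the proportion of vertices of $H$ whose zone has type $\tau_s$. By \eqref{eq:bad}, the measure $\bbP(\cE\cap\cD,N^+\in\cdot\,)$ is within squared distance $O(q(U)r^2/n)$ of
\[
\sum_{\tau\in\mathcal I}\bbE\Big[\prod_s\hat q_{\tau_s};\ N+\delta_\tau\in\cdot\,\Big].
\]
Only finitely many zone types are involved. Lemma~\ref{lem:zone}(ii) gives
\[
\bbE\Big(\prod_s(\hat q_{\tau_s}/q_{\tau_s})^{1/2}-1\Big)^2\leq C_Kr^2/n,
\]
and Proposition~\ref{prop:shift}(i) gives $h^2(P^{\delta_\tau},P)\leq C_Kr^2/n$. So the term indexed by $\tau$ is within squared distance $C_Kr^2\prod_sq_{\tau_s}/n$ of $(\prod_sq_{\tau_s})P$.

Set $\kappa_U=\rho^{1-r}\sum_{\tau\in\mathcal I}\prod_sq_{\tau_s}$. Summing over $\tau$ and using \eqref{eq:dock} proves (ii), since $\rho^{-r}\leq e^{\theta r/2}$.
\end{proof}

\begin{lemma}[\bf First and second moments]\label{lem:mom}
Uniformly over tree types $G$ and real functions $\varphi$,
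\[
\big|\bbE N_G^\reg-np_G\big|\leq C\sqrt n\,p_G^{1-\eta},\qquad
\Var\Big(\sum_G\varphi(G)N_G^\reg\Big)\leq Cn\sum_G\varphi(G)^2p_G^{1-\eta}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:plant}, Lemma~\ref{lem:plant}(i) and Proposition~\ref{prop:overlap} with $J=1$. This gives the first bound. It also shows that the expected total size of the frames of regular pieces of type $G$ is at most $Cnp_G^{1-\eta}$.

For the variance we use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. Resampling one edge or coin destroys at most $6k$ pieces and creates at most $6k$. By symmetry, the variance is at most a constant times the expected sum of $\varphi^2$ over the destroyed regular pieces, summed over all resamplings.

A piece $g$ can be destroyed only if the resampled variable is a coin or an edge of its support, or the only other edge entering one of the vertices of its support, or an edge whose new head lands in its support. The expected number of such resamplings is $O(|\cT(g)|)$.
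\end{proof}

\subsection{Tree pieces}

For a tree type $G$, consider the counts of the other pieces as seen from a regular piece of type $G$:
\[
P_G=\tfrac1n\,\bbE\big[N_G^\reg;\ N-e_G\in\cdot\,\big],\qquad D_G=h^2(P_G,p_GP).
\]

\begin{proposition}[\bf Planting a tree piece is invisible]\label{prop:palm}
We have $S:=\sum_Gp_G^{-\eta}D_G=O(1/n)$.
\end{proposition}

\begin{proof}
Since $D_G\leq|P_G|+p_G\leq Cp_G^{1-\eta}$, the sum $S$ is finite. We will bound it by $S/2+O(1/n)$. Put $\nu_0(G)=p_G^{1-\eta}$ and $\Sigma=\sum_G\nu_0(G)$.

\emph{Step 1: $P_G$ is close to a mixture of shifts of $P$.} Start from a regular piece $g_1$ of type $G$. Add big pieces one at a time, each meeting the union of the supports collected so far, until none is left. Say that the procedure \emph{fails} if this union ceases to be a tree with at most $L$ vertices.

If it does not fail, the final family is a cluster, and it can be listed in $(J-1)!$ ways with $g_1$ first. Let $\mathcal U$ be the set of clusters with $r\leq L$ in which $g_1$ has type $G$ and $g_2,\dots,g_J$ are big. By \eqref{eq:plant},
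\[
P_G=\sum_{U\in\mathcal U}\frac{\bbP(\cE,\ N(H^+)-e_G\in\cdot\,)}{(J-1)!\,\Aut(U)}+R_G,
\]
where the measure $R_G$ accounts for the failures.

A failure happens when a piece is added to some $U\in\mathcal U$. By $(*)$, it requires either $\cB$ or $r>\log^2n$, and in the latter case $e^{\theta r}\geq n$. So Lemma~\ref{lem:plant}(i) gives $|R_G|\leq\frac Cn\sum_{U\in\mathcal U}\omega(U)e^{\theta r}$.

Every $U\in\mathcal U$ has $s(U)\geq K(J-1)$. With $\varepsilon=Ce^{-\theta K}$, Proposition~\ref{prop:overlap} gives
\[
\sum_{\substack{U\in\mathcal U\text{ of types}\\(G,G_2,\dots,G_J)}}\omega(U)e^{\theta r}\leq\bar\mu(G_2,\dots,G_J):=C\nu_0(G)\,\varepsilon^{J-1}\prod_{i=2}^J\nu_0(G_i).
\]
Take $K$ large enough that $\varepsilon\Sigma\leq1/2$. By Lemma~\ref{lem:plant}(ii), there are weights $0\leq\mu\leq\bar\mu$ such that
\begin{equation}\label{eq:X}
h^2(P_G,X_G)\leq\frac{C_K\,p_G^{1-\eta}}n,\qquad
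X_G:=\sum_{J\geq1}\ \sum_{G_2,\dots,G_J}\mu(G_2,\dots,G_J)\,P^{e_{G_2}+\dots+e_{G_J}} .
\end{equation}

\emph{Step 2: a well-spread random shift is invisible.} Let $\nu_0\leq\nu\leq2\nu_0$. Replacing each $P^{e_F}$ by $p_F^{-1}P_F^{e_F}$ in the mixture $\sum_F\nu(F)P^{e_F}$ has squared cost at most $\sum_F\nu(F)D_F/p_F\leq2S$. The result is $\bbE[Y;N\in\cdot\,]$, where
\[
Y=\sum_F\nu(F)\frac{N_F^\reg}{np_F}.
\]
Lemma~\ref{lem:mom} and \eqref{eq:eta} give $\bbE(Y-|\nu|)^2\leq C/n$, and $|\nu|\geq\Sigma$. Therefore
\begin{equation}\label{eq:one}
h^2\Big(\sum_F\nu(F)P^{e_F},\ |\nu|P\Big)\leq4S+C/n .
\end{equation}

Now let $\alpha$ be a weight on $j$-tuples of types with $\nu_0^{\otimes j}\leq\alpha\leq2\nu_0^{\otimes j}$. Remove the $j$ shifts one at a time, starting from the last. When $F_1,\dots,F_{i-1}$ are fixed and the later types are summed out, the weight of $F_i$ is $\Sigma^{j-i}\nu_0(F_1)\cdots\nu_0(F_{i-1})$ times a weight $\nu$ as above. So \eqref{eq:one} applies at each step, and
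\begin{equation}\label{eq:many}
h^2\Big(\sum\alpha(F_1,\dots,F_j)P^{e_{F_1}+\dots+e_{F_j}},\ |\alpha|P\Big)\leq j^2\Sigma^{j-1}(4S+C/n).
\end{equation}

\emph{Step 3: closing the inequality.} The weights $\mu$ need not be well spread, so we add their upper bound and subtract it afterwards. Let $B_G$ be defined like $X_G$, with $\bar\mu$ in place of $\mu$ and only the terms $J\geq2$. Then $t:=|B_G|/p_G\leq Cp_G^{-\eta}$.

Both $\bar\mu$ and $\mu+\bar\mu$ are covered by \eqref{eq:many}, after scaling, and the term $J=1$ of $X_G$ is a multiple of $P$. Also, \eqref{eq:X} and Lemma~\ref{lem:mom} give $(\sqrt{|X_G|}-\sqrt{p_G})^2\leq C_Kp_G^{1-2\eta}/n$. Hence
\begin{equation}\label{eq:ballast}
h^2(B_G,\,tp_GP)+h^2\big(X_G+B_G,\,(1+t)p_GP\big)\leq C\varepsilon\,p_G^{1-\eta}S+C_K\,p_G^{1-2\eta}/n ,
\end{equation}
where $C$ does not depend on $K$.

For $x,y,b\geq0$, put $a^2=(\sqrt b-\sqrt{ty})^2+(\sqrt{x+b}-\sqrt{(1+t)y})^2$, with $a\geq0$. Then $|x-y|\leq a^2+4a\sqrt{(1+t)y}$. Use $(\sqrt x-\sqrt y)^2\leq(x-y)^2/y$ if $0<a^2\leq(1+t)y$, and $(\sqrt x-\sqrt y)^2\leq|x-y|$ otherwise. In both cases,
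\[
(\sqrt x-\sqrt y)^2\leq25(1+t)a^2 .
\]
Apply this pointwise to $X_G$, $p_GP$ and $B_G$. With \eqref{eq:X} and \eqref{eq:ballast}, we get
\[
D_G\leq C\varepsilon\,p_G^{1-2\eta}S+C_K\,p_G^{1-3\eta}/n .
\]
Multiplying by $p_G^{-\eta}$ and summing, \eqref{eq:eta} yields $S\leq C\varepsilon S+C_K/n$. It remains to choose $K$ so that $C\varepsilon\leq1/2$.
\end{proof}

\subsection{Cyclic pieces}

\begin{lemma}[\bf Planting a cyclic piece is invisible]\label{lem:cyc}
For each cyclic type $G$ there is $\lambda_G>0$, depending only on $G$, $k$ and $m$, such that
\[
h\big(\bbE[N_G;N-e_G\in\cdot\,],\ \lambda_GP\big)\to0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zone}(iii), cyclic pieces whose frame has more than $s$ vertices contribute mass $O(1/s)$. Among the others, those whose support has more edges than vertices contribute $O_s(1/n)$. It thus suffices to treat each fixed unicyclic decorated support $U$.

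The cycle of the frame winds around the cycle of $U$. Since $w$ is primitive, the length of the latter is a multiple of $k$, so the winding number is one. As the projection is locally injective, the frame is isomorphic to $U$. Again by primitivity, no other cycle of the lift projects onto the cycle of $U$.

Plant $U$ as before. It has as many edges as vertices, so \eqref{eq:plant} holds without the factor $1/n$. The event $\cB$ has probability $o(1)$. Outside $\cB$, the statement $(*)$ still holds, and the only cycle of the graph in $(*)$ is that of $U$. Hence on $\cC\setminus\cB$ we have $N(H^+)-e_G=N(H)+\delta_\tau$, where $\delta_\tau$ is supported on tree types and depends only on the tuple $\tau$ of zone types.

This tuple is tight. For each fixed value of it, Lemma~\ref{lem:zone}(ii) and Proposition~\ref{prop:shift}(i) apply. It follows that $h(\bbP(\cC,N(H^+)-e_G\in\cdot\,),\,q(U)P)\to0$.

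The lemma therefore holds with $\lambda_G=\sum_Uq(U)/\Aut(U)$. This is positive, since every cyclic type has such a support. For another primitive word $w'$ of length $k$, exchange the letters $w_i$ and $w'_i$ on the in-edges and in the decoration of each vertex of layer $i$. This is a weight-preserving bijection between the supports for $w$ and for $w'$, so $\lambda_G$ does not depend on the word.
\end{proof}

\section{Poisson approximation and proof of Theorem~\ref{thm:main}}\label{sec:end}

\subsection{The counts of large pieces}

For $R\geq1$, split $N$ into a \emph{head} $N^{\leq R}$, indexed by the tree types with at most $R$ vertices, and a \emph{tail} $N^{>R}$, indexed by all other types, including the cyclic ones. Put $\lambda_G=np_G$ for tree types.

Let $\Pi_R$ be the law of independent Poisson variables of means $\lambda_G$, indexed by the tail. It does not depend on $w$. By Lemma~\ref{lem:zone}(iii) and Fatou's lemma, the cyclic types with more than $s$ vertices satisfy $\sum\lambda_G=O(1/s)$. In particular the means are summable.

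\begin{proposition}[\bf Poisson tail]\label{prop:poisson}
If $Q_R$ is the law of $N^{>R}$, then
\[
\lim_{R\to\infty}\limsup_{n\to\infty}d_{TV}(Q_R,\Pi_R)=0 .
\]
\end{proposition}

\begin{proof}
The Poincar\'e inequality for Poisson measures \cite[Theorem 18.7]{LP} states that, for square-integrable $f$,
\[
\Var_{\Pi_R}(f)\leq\sum_G\lambda_G\,\bbE_{\Pi_R}\big(f(\cdot+e_G)-f\big)^2 .
\]
Take $f=\sqrt{Q_R/\Pi_R}$. The left side is $1-(\bbE_{\Pi_R}f)^2\geq h^2(Q_R,\Pi_R)/2$. Since $\lambda_G\Pi_R(x)=(x_G+1)\Pi_R(x+e_G)$, the term indexed by $G$ on the right side equals
\[
h^2\big(\bbE[N_G;\ N^{>R}-e_G\in\cdot\,],\ \lambda_GQ_R\big).
\]

For a tree type, this is at most $nD_G+\bbE(N_G-N_G^\reg)$. By Proposition~\ref{prop:palm} and Lemma~\ref{lem:zone}(iii), the sum of these terms over $|G|>R$ is $O(e^{-c\eta R}+1/R)$, uniformly in $n$.

For a cyclic type, the term tends to $0$ by Lemma~\ref{lem:cyc}. It is also at most $\bbE N_G+\lambda_G$, and these bounds sum to $O(1/s)$ over $|G|>s$. So the cyclic types contribute $o(1)$ in total.
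\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $w,w'$ be primitive, of the same length $k$. If $k=1$, they are isomorphic, so assume $k\geq2$. Let $N,N'$ be their vectors of counts, with laws $P,P'$. By Proposition~\ref{prop:exch}, the functions $\bfw$ and $\bfw'$ are obtained from $N$ and $N'$ by the same randomized procedure. It is therefore enough to show that $P(E_n)\to0$ implies $P'(E_n)\to0$.

Fix $\epsilon>0$. By Proposition~\ref{prop:poisson}, choose $R$ such that the two tails are within total variation distance $\epsilon$ for $n$ large. By Lemmas~\ref{lem:mom} and~\ref{lem:zone}(iii), choose $t$ such that each of the two heads lies, with probability at least $1-\epsilon$, in the box $W$ of radius $t\sqrt n$ centred at $(np_G)_G$.

Let $W_2$ be the set of integer head vectors of sup-norm at most $2t\sqrt n$, and let $\Delta$ be uniform in $W_2$ and independent of everything else. For a value $z$ of the tail, put
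\[
b_n(z)=\frac{|\{x\in W:(x,z)\in E_n\}|}{|W_2|}.
\]
Proposition~\ref{prop:shift}(ii) applies to every sequence of shifts in $W_2$, hence uniformly over $W_2$. So
\[
\bbE\big[b_n(N^{>R});\ N^{\leq R}\in W\big]\leq\bbP(N+\Delta\in E_n)\to0 .
\]
Consequently there is a sequence $\zeta_n\to0$ with $\bbP(b_n(N^{>R})>\zeta_n)\leq2\epsilon$ for $n$ large. For the tail of $N'$, the same probability is then at most $3\epsilon$.

Let $E'_n$ be the set of $(x,z)\in E_n$ with $x\in W$ and $b_n(z)\leq\zeta_n$. We have shown that $P'(E_n\setminus E'_n)\leq4\epsilon$. Conditioning on $N'$ gives $\bbP(N'+\Delta\in E'_n)\leq\zeta_n$, so some deterministic $\delta_n\in W_2$ satisfies $\bbP(N'+\delta_n\in E'_n)\leq\zeta_n$. Proposition~\ref{prop:shift}(ii), applied to $w'$, yields $P'(E'_n)\to0$. Thus $\limsup P'(E_n)\leq4\epsilon$, and $\epsilon$ was arbitrary.

In general, write $w=u^d$ and $w'=(u')^d$, with $u,u'$ primitive of the same length. Then $\bfw$ and $\bfw'$ are the $d$-th iterates of $\mathbf u$ and $\mathbf u'$, and contiguity is preserved when the same map is applied to both sides.

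Finally, suppose that $d_{TV}(\bfw,\bfw')\to1$ along a subsequence. Along it, there would be events whose probability tends to $0$ for $\bfw$ and to $1$ for $\bfw'$. This contradicts contiguity.
\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary~\ref{cor:class} combines Theorems~\ref{thm:CP} and~\ref{thm:main}. For Corollary~\ref{cor:transfer}, enlarge the alphabet if necessary and take $w'=(c_1\dots c_\ell)^d$, with distinct letters $c_i$.

For Corollary~\ref{cor:samples}, let $D=d_{TV}(\bfw,\bfw')$. The smallest sum of errors is one minus the total variation distance between the two $s$-fold product laws. Coupling the samples one by one shows that it is at least $(1-D)^s$. It is at most the Hellinger affinity of the product laws, which is at most $(1-D^2)^{s/2}$. By Corollary~\ref{cor:class}, $D$ stays in a compact subset of $(0,1)$ for $n$ large.
\end{proof}

\begin{thebibliography}{KHJ05}

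\bibitem[BHJ92]{BHJ} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[CP26]{CP} G.~Chapuy and G.~Perarnau. Composition of random functions and word reconstruction. arXiv:2603.28936, second version, 2026.

\bibitem[Jan95]{Jan} S.~Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995), 369--405.

\bibitem[KHJ05]{KHJ} I.~Kontoyiannis, P.~Harremo\"es and O.~Johnson. Entropy and the law of small numbers. \emph{IEEE Trans. Inform. Theory} 51 (2005), 466--472.

\bibitem[LP17]{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[RR15]{RR} A.~R\"ollin and N.~Ross. Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli} 21 (2015), 851--880.

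\bibitem[Wor99]{Wor} N.~C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics, 1999}, Cambridge University Press, 1999, 239--298.

\end{thebibliography}

\end{document}
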